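\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathbb P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bU}{\mathbf U}
\newcommand{\h}{\mathfrak h}
\newcommand{\V}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remarque}[theo]{Remark}

\title{Transience of algebraic varieties in groups of large dimension -- applications to uniform expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

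\begin{document}
\maketitle

\begin{abstract}
We show that a random walk along unipotent one-parameter subgroups escapes from every subvariety with the optimal exponent, after a number of steps which is linear in the dimension of the group.

As an application, we obtain a uniform spectral gap for groups of Lie type of bounded rank over $\F_{p^n}$, and over the corresponding rings of $p$-adic integers, for $n$ up to a fixed power of $p$. It holds for all generating sets of bounded size which contain two fixed algebraic matrices generating a non virtually solvable group. The other generators are arbitrary, and no large prime is excluded.
\end{abstract}

\tableofcontents

\section{Introduction}

A random walk on a Zariski dense subgroup of a semisimple group is exponentially unlikely to lie in a given proper subvariety. Aoun \cite{Aoun} proved this for split real groups, under a condition on the Lyapunov vector. Becker and Breuillard \cite{BB1} have since obtained a rate which is uniform in the generators. One of the main reasons for studying this escape, already put forward in \cite{Aoun}, is its role in the theory of expander graphs \cite{BG}.

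The central open problem there is the uniform expansion conjecture \cite{ICM}: once the rank and the number of generators are bounded, all connected Cayley graphs of the groups $\bG(\F_q)$ should be expanders. Extending work of Breuillard and Gamburd \cite{BrG}, Becker and Breuillard \cite{BB2} proved it for $q=p^n$ with $n$ bounded and $p$ outside a set of density zero. For general $q$, they showed that there are at most $O(q^\delta)$ classes of exceptional pairs. As they explain, the obstacle is that escape is known for all generating sets only up to time $(\log q)^c$, while one needs time proportional to $\log q$.

When $n$ is unbounded, expansion is also known for random generators \cite{BGGT}, for specially constructed ones \cite{Lub,LS}, and for certain reductions of a fixed group over $\F_p(t)$ \cite{Brad,LSG}.

This paper does not prove the conjecture. We prove a relative form of it, in which $n$ is unbounded and there are no exceptions. Part of the generating set is fixed, and it may generate a very small subgroup. The rest is arbitrary.

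If $Q$ is a subset of a finite or compact group $\Gamma$, its Kazhdan constant is
$$\kappa(\Gamma,Q)=\inf_{\pi,\,\xi}\ \sup_{g\in Q}\|\pi(g)\xi-\xi\|.$$
Here $\pi$ runs over the continuous unitary representations without nonzero invariant vectors, and $\xi$ over the unit vectors. For finite groups and sets $Q$ of bounded size, a uniform lower bound on $\kappa$ means that the Cayley graphs are expanders. We denote by $\cO_q$ the ring of integers of the unramified extension of $\Q_p$ with residue field $\F_q$.

We begin with the special linear group.

\begin{theo}\label{thSL}
Let $a,b\in SL_e(\Z)$ generate a group which is not virtually solvable, and let $t\geq1$. There exist $\varepsilon,C>0$ with the following property. Let $q=p^n$ with $p\geq Cn^{2(e^2-1)}$, and let $g_1,\dots,g_t\in SL_e(\F_q)$. If $S=\{a,b,g_1,\dots,g_t\}$ generates $SL_e(\F_q)$, then
$$\kappa\big(SL_e(\F_q),S\big)\geq\varepsilon .$$
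Likewise, if $g_1,\dots,g_t\in SL_e(\cO_q)$ and $S$ generates $SL_e(\F_q)$ modulo $p$, then $\kappa(SL_e(\cO_q),S)\geq\varepsilon$.
\end{theo}

The group $\langle a,b\rangle$ need not be Zariski dense. Its only role is to provide one cyclic unipotent subgroup, as the next statement shows. The \emph{unipotent lines} of a semisimple group over $\F_r$ are defined in Section \ref{secprel}. When $r=p$, every subgroup of order $p$ is one. We call a line \emph{full} if its projection to every $\F_r$-simple factor is nontrivial.

\begin{theo}\label{thK}
Let $r$ be a power of a prime $p>2d$. Let $\bH$ be a simply connected semisimple group of dimension $N$ over $\F_r$, whose simple factors over $\overline{\F}_r$ have dimension at most $d$. Let $S$ generate $\bH(\F_r)$, put $k=(2|S|+1)^{2d}$, and assume that
$$r\geq(240\,dkN)^{2d}.$$
\begin{enumerate}
\item For every full unipotent line $U$, we have $\kappa(\bH(\F_r),S\cup U)\geq 1/(10dk)$.
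\item Suppose that $r=p$ and that $\bH$ is the special fibre of a semisimple group scheme over $\Z_p$, also denoted by $\bH$. Lift $S$ to $\bH(\Z_p)$ in any way. Let $U\subset\bH(\Z_p)$ be the closed subgroup generated by an element whose reduction generates a full line. Then $\kappa(\bH(\Z_p),S\cup U)\geq 1/(10dk)$.
\end{enumerate}
\end{theo}

The point is that the bound does not depend on $N$. By restriction of scalars, the theorem applies to $\bG(\F_{r^n})$, for $\bG$ split or not. It also applies to the powers $\bG(\F_r)^n$.

\begin{remarque}
The usual way to transfer a spectral gap from a subgroup to a larger group is bounded generation; see \cite{Lub} and \cite{SGZ}. To cover $\bH(\F_r)$ one needs about $N$ conjugates of $U$ at the very least, so that argument loses a factor $N$. It is uniform only for subgroups whose order is a fixed power of the order of the group. In Theorem \ref{thK}, the order of the line can be a fixed power of $\log|\bH(\F_r)|$.
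\end{remarque}

Theorem \ref{thK} rests on the following transience estimate, which holds in every connected linear group.

\begin{theo}\label{thT}
Let $\bL\subset\mathbf{GL}_e$ be a connected algebraic group of dimension $N$ over $\F_r$. Let $u_1,\dots,u_k:\mathbf G_a\to\bL$ be homomorphisms defined over $\F_r$. Assume that their entries are polynomials of degree at most $d$, and that their images generate $\bL$ as an algebraic group.

Put $S_\ell=X_1\cdots X_\ell$, where $X_j$ is the product of $u_1(s_{j,1}),\dots,u_k(s_{j,k})$ in a prescribed order, which may depend on $j$, and where the $s_{j,i}$ are independent and uniform in $\F_r$. Let $\V$ be a nonempty closed subset, cut out in $\bL$ by polynomials of degree at most $D\geq 1$ in the entries. Then for every $\ell\geq\max(1,\dim\V)$,
$$\p(S_\ell\in\V)\leq\Big(\frac{Ddk\ell}{r}\Big)^{c},\qquad c=\min\Big(N-\dim\V,\ \frac{\ell-\dim\V}{2}\Big).$$
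\end{theo}

For $\ell\geq2N$ the exponent is the codimension of $\V$, which is the best possible. There is no implied constant depending on $N$.

\begin{remarque}
The proofs of Theorems \ref{thK} and \ref{thT} use no product theorem and no sum-product estimate. These enter Theorem \ref{thSL} only through the known expansion of the fixed group $\langle a,b\rangle$ \cite{SGV,SG}.
\end{remarque}

In Section \ref{secappl} we deduce a super-approximation theorem for linear groups with transcendental entries (Theorem \ref{thA}).

\subsection{Outline of the paper}

Section \ref{secex} contains two examples. The first describes the method and the second shows where it stops.

Section \ref{secdim} contains the main idea. It is classical that the dimension of a product of generating connected subgroups keeps increasing until the product is dense \cite[2.2]{Borel}. This argument is also behind Zilber's indecomposability theorem and is used by Nori \cite{Nori}. We show that it survives when the parameters are constrained to lie on an arbitrary subvariety, each constraint costing a bounded amount. This controls all the fibres of the product map. Flatness of convolutions of morphisms, and its relation to random walks over finite fields, have been studied by Glazer and Hendel \cite{GH}.

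Section \ref{secprel} collects facts on semisimple groups. We show there that a bounded number of conjugates of a line generate the adjoint group, whatever its dimension.

In Section \ref{secproba} we count points, which proves Theorem \ref{thT}, and we pass to operator norms by the multiplicity argument of Sarnak and Xue \cite{SX}. Theorem \ref{thK} is proved in Section \ref{secmain}, and Theorem \ref{thSL} in Section \ref{secappl}.

\section{Examples}\label{secex}

\subsection{Example 1}

Let $a,b\in SL_3(\Z)$ be the symmetric squares of the two elementary generators of $SL_2(\Z)$. Let $q=p^n$, and let $g\in SL_3(\F_q)$ be any element such that $a,b,g$ generate $SL_3(\F_q)$. Consider a vector $\xi$ which is almost invariant under these three elements.

\paragraph{Step 1: finding lines.} By Selberg's theorem, $\xi$ is almost invariant under the whole group $\langle a,b\rangle\simeq PSL_2(\F_p)$. In particular it is almost invariant under $U=\{a^s;\ s\in\F_p\}$, and under the conjugates $U_1,\dots,U_k$ of $U$ by short words.

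\paragraph{Step 2: restriction of scalars.} View $SL_3(\F_q)$ as the group of $\F_p$-points of a group of dimension $N=8n$. Each $U_i$ is the set of $\F_p$-points of a curve of degree two. The element $g$ only affects the coefficients of these curves. This is why it can be arbitrary.

\paragraph{Step 3: counting.} Go $2N$ times through the list $U_1,\dots,U_k$. Every fibre of the resulting product map has codimension $N$, and is defined by equations of degree $O(n)$. So no element has probability larger than $(O(n)/p)^{8n}$. This differs from the uniform law by a factor $O(n)^{8n}$. When $p$ is a large power of $n$, this factor is much smaller than the dimension of any nontrivial representation, and a spectral gap follows.

\subsection{Example 2}

Step 3 needs $p$ to be large compared with the number of parameters. Consider the map which sends $(s_1,\dots,s_m)$ to the polynomial $\prod_i(T-s_i)$. It has degree one in each variable and all its fibres are finite. Yet it takes at most $(m+1)^p$ values on $\F_p^m$. Thus, for fixed $p$, the dimension of the fibres alone does not give a useful bound on their number of rational points.

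Step 1 cannot be skipped either. Our method gives no uniform bound for the pair
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$
with $x\in\F_p^\times$ arbitrary, because almost invariance under a unipotent element does not imply almost invariance under all its powers.

\section{Dimension of the fibres of product maps}\label{secdim}

In this section the ground field is algebraically closed. Let $\bL$ be a connected algebraic group of dimension $N$. Let $u_1,\dots,u_k:\mathbf G_a\to\bL$ be homomorphisms whose images $\bU_1,\dots,\bU_k$ generate $\bL$.

Let $m=k\ell$, and let $i_1,\dots,i_m$ be a sequence made of $\ell$ consecutive \emph{blocks}, each of which is a permutation of $1,\dots,k$. For $0\leq j\leq m$ put
$$\Phi_j:\A^j\to\bL,\qquad\Phi_j(s_1,\dots,s_j)=u_{i_1}(s_1)\cdots u_{i_j}(s_j).$$

\begin{prop}\label{propdim}
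Let $\V\subset\bL$ be closed, and let $Z$ be an irreducible component of $\Phi_m^{-1}(\V)$. Then
$$m-\dim Z\ \geq\ \min\Big(N-\dim\V,\ \frac{\ell-\dim\V}{2}\Big).$$
\end{prop}

\begin{proof}
Put $c=m-\dim Z$. Let $Z_j\subset\A^j$ be the closure of the projection of $Z$ to the first $j$ coordinates, and let $Y_j\subset\bL$ be the closure of $\Phi_j(Z_j)$. These sets are irreducible. Moreover $Y_0=\{1\}$ and $Y_m\subset\V$.

The set $Z_j$ is contained in $Z_{j-1}\times\A^1$ and projects densely to $Z_{j-1}$. So $\dim Z_j-\dim Z_{j-1}$ is $0$ or $1$. Call $j$ \emph{free} if it is $1$, in which case $Z_j=Z_{j-1}\times\A^1$. Exactly $c$ indices are not free. We make three observations.

(a) If $j$ is free, then $Y_j=\overline{Y_{j-1}\bU_{i_j}}$. In particular $Y_j\supset Y_{j-1}$.

(b) For every $j$, we have $\dim Y_j\geq\dim Y_{j-1}-1$. Indeed,
$$\Phi_{j-1}(s_1,\dots,s_{j-1})=\Phi_j(s_1,\dots,s_j)\,u_{i_j}(-s_j),$$
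and $Z_j$ projects densely to $Z_{j-1}$. Hence $Y_{j-1}\subset\overline{Y_j\bU_{i_j}}$.

(c) Suppose that all the indices of a block are free, and let $Y$ be the set reached just before this block. Then either $Y=\bL$, or the dimension increases along the block. Indeed, if it does not increase, then by (a) and irreducibility all the $Y_j$ of the block are equal to $Y$. So $Y\bU_i=Y$ for every $i$. The right stabilizer of $Y$ is then a closed subgroup containing every $\bU_i$. It is therefore $\bL$, and $Y=\bL$.

By (a) and (b), the dimension can drop only at the $c$ indices which are not free, and by at most one each time. If $Y_j=\bL$ for some $j$, this gives
$$\dim\V\geq\dim Y_m\geq N-c.$$
Otherwise, at least $\ell-c$ blocks consist of free indices, and by (c) each of them increases the dimension. Thus $\dim\V\geq\dim Y_m\geq(\ell-c)-c$.
\end{proof}

\section{Preliminaries on algebraic groups}\label{secprel}

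\subsection{Semisimple groups over finite fields}\label{secfacts}

Let $\bH$, $r$, $d$ and $p>2d$ be as in Theorem \ref{thK}. Note that $d\geq3$ and $p\geq7$. We can write
$$\bH=\prod_j\Res_{\F_{q_j}/\F_r}\bG_j,\qquad q_j=r^{n_j},$$
where the $\bG_j$ are simply connected and absolutely almost simple. Then $\bH(\F_r)=\prod_j\bG_j(\F_{q_j})$, and $n:=\sum_jn_j\geq N/d$. Let $\h$ be the Lie algebra of $\bH$, and put $\overline\bH=\Ad(\bH)\subset\mathbf{GL}(\h)$. We will use the following standard facts.

\begin{enumerate}
\item[(F1)] Over $\overline\F_r$, the Lie algebra $\h$ is a sum of simple ideals $\h_1,\dots,\h_n$ of dimension at most $d$, and $\overline\bH$ is the product of the corresponding adjoint groups $\overline\bH_1,\dots,\overline\bH_n$. As $p>2d$, the Killing form is nondegenerate. So every derivation is inner, $\overline\bH$ is the identity component of $\mathrm{Aut}(\h)$, and its Lie algebra is $\ad\h\simeq\h$.

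\item[(F2)] The $\h_i$ are irreducible and pairwise non isomorphic as modules over the finite group $\bH(\F_r)$. Indeed, two ideals coming from different $\bG_j$ are distinguished by the factor which acts nontrivially. Those coming from the same $\bG_j$ are the simple modules of highest weights $r^i\alpha$, for $0\leq i<n_j$, where $\alpha$ is the highest root. These weights are distinct and $q_j$-restricted, so Steinberg's restriction theorem \cite{St} applies.

\item[(F3)] A nontrivial irreducible complex representation of $\bG_j(\F_{q_j})$ has dimension at least $(q_j-1)/2\geq(r/3)^{n_j}$ \cite{LaSe}. The same lower bound therefore holds for the index of a proper subgroup.

\item[(F4)] A connected group of dimension $N$ over $\F_r$ has at most $(r+1)^N$ rational points \cite[Lemma 3.5]{Nori}.
\end{enumerate}

\subsection{Unipotent lines}

\begin{defi}
A unipotent line is the image $U$ of a homomorphism $u:\F_r\to\bH(\F_r)$ such that $\Ad u(s)=\exp(sX)$, where $X$ is an endomorphism of $\h$ defined over $\F_r$ with $X^d=0$.
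\end{defi}

We allow $X=0$, so that the projection of a line to a product of factors is a line. If $u\in\bH(\F_r)$ has order $p$, then $\Ad u$ is unipotent and preserves each $\h_i$, so $(\Ad u-1)^d=0$. When $r=p$, the group $\langle u\rangle$ is thus a line, with $X=\log\Ad u$.

\begin{lemme}\label{lemline}
The map $s\mapsto\exp(sX)$ is a homomorphism of algebraic groups $\mathbf G_a\to\overline\bH$, and $X=\ad x$ for some $x\in\h(\F_r)$. If $U$ is full, then $x$ has a nonzero component in every $\h_i$.
\end{lemme}

\begin{proof}
The identity $[e^{sX}y,e^{sX}z]=e^{sX}[y,z]$ has degree at most $2d-2<r$ in $s$, and it holds on $\F_r$. So it holds identically. The image of $\mathbf G_a$ is then a connected group of automorphisms of $\h$, and the first two claims follow from (F1).

Suppose that $U$ is full. The centre of $\bH$ has order prime to $p$, so $x$ has a nonzero component in the Lie algebra of every $\F_r$-simple factor. The Frobenius map fixes $x$, and it permutes transitively the $\h_i$ belonging to such a factor.
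\end{proof}

We denote by $\bU\subset\overline\bH$ the image of this homomorphism.

\subsection{Generation by a bounded number of conjugates}

\begin{lemme}\label{lemgen}
Let $U$ be a full line and let $S$ generate $\bH(\F_r)$. Then $\overline\bH$ is generated by the conjugates of $\bU$ under the words of length at most $2d$ in $S\cup S^{-1}$.
\end{lemme}

\begin{proof}
Let $\bM_j$ be the subgroup generated by the conjugates under the words of length at most $j$. It is closed and connected \cite[2.2]{Borel}. Let $I\subset\{1,\dots,n\}$ have one or two elements, and let $\bM_j^I$ be the projection of $\bM_j$ to $\prod_{i\in I}\overline\bH_i$.

The $\bM_j^I$ form an increasing chain of connected groups, with dimensions between $1$ and $2d$. So $\bM_j^I=\bM_{j+1}^I$ for some $j<2d$. This group is normalized by $S$, hence by $\bH(\F_r)$. Its Lie algebra is thus a submodule of $\bigoplus_{i\in I}\h_i$, and it contains the projection of $x$. By (F2) and Lemma \ref{lemline}, it is the whole sum.

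Hence $\bM_{2d}$ surjects onto every factor of $\overline\bH$ and onto every product of two factors. A subgroup of a finite product of perfect groups with this property is the whole product \cite[Lemma 5.2.2]{Ribet}.
\end{proof}

\section{Random products -- from dimension to operator norms}\label{secproba}

\subsection{Counting points}

The following consequence of B\'ezout's inequality is standard.

\begin{lemme}\label{lembez}
Let $Z\subset\A^m$ be defined over $\overline\F_r$ by polynomials of degree at most $\Delta\geq1$. If all its components have codimension at least $c\geq0$, then
$$|Z\cap\F_r^m|\leq r^m(\Delta/r)^c.$$
\end{lemme}

\begin{proof}
We may assume that $r\geq\Delta$. For a closed set $Y$ and $t\geq1$, put
$$w_t(Y)=\sum_W\deg(W)\,t^{\dim W},$$
where $W$ runs over the irreducible components of $Y$. By B\'ezout's inequality, $w_t$ does not increase when $Y$ is intersected with a hypersurface of degree at most $t$. Hence $w_\Delta(Z)\leq\Delta^m$. Intersecting $Z$ with the hypersurfaces $s_i^r=s_i$ gives
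$$|Z\cap\F_r^m|\leq w_r(Z)\leq(r/\Delta)^{m-c}\,w_\Delta(Z)\leq r^m(\Delta/r)^c.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thT}]
With the notation of Section \ref{secdim}, we have $S_\ell=\Phi_m(s)$, where $m=k\ell$ and $s$ is uniform in $\F_r^m$. The set $\Phi_m^{-1}(\V)$ is defined by polynomials of degree at most $Ddk\ell$. Apply Proposition \ref{propdim} and Lemma \ref{lembez}.
\end{proof}

\subsection{Products of projections}

\begin{prop}\label{propnorm}
Let $\bL$ and $u_1,\dots,u_k$ be as in Theorem \ref{thT}, with $N\geq1$. Let $\Gamma$ be a finite group of order at most $(r+1)^N$, with a homomorphism $\Gamma\to\bL(\F_r)$. Suppose that each $u_i$ lifts, on $\F_r$, to a homomorphism $\tilde u_i:\F_r\to\Gamma$.

Let $\pi$ be an irreducible unitary representation of $\Gamma$, and let $P_i$ be the orthogonal projection onto the $\tilde u_i(\F_r)$-invariant vectors. Then
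$$\|P_1\cdots P_k\|^4\leq3dkN\,(\dim\pi)^{-1/N}.$$
\end{prop}

\begin{proof}
Put $A=P_1\cdots P_k$. Consider the walk of Theorem \ref{thT} with $\ell=2N$, the blocks being taken alternately in increasing and in decreasing order. Let $\nu$ be the law of its lift to $\Gamma$. Since $P_i$ is the average of the operators $\pi(\tilde u_i(s))$, we have $\pi(\nu)=(AA^*)^N$. So $\|\pi(\nu)\|=\|A\|^{2N}$.

Theorem \ref{thT}, applied to a point, gives $\nu(g)\leq(2dkN/r)^N$ for every $g\in\Gamma$. By the Plancherel formula,
$$\dim\pi\cdot\|A\|^{4N}\leq|\Gamma|\sum_g\nu(g)^2\leq(r+1)^N\Big(\frac{2dkN}{r}\Big)^N\leq(3dkN)^N.\qedhere$$
\end{proof}

\section{Proof of the main theorem}\label{secmain}

Theorem \ref{thK} will follow from a stronger statement, which saves a power of $r$.

\begin{theo}\label{thpower}
Consider either case of Theorem \ref{thK}, without the assumption $r\geq(240\,dkN)^{2d}$. Let $U_1,\dots,U_k$ be the conjugates of $U$ under the $k$ products of $2d$ elements of $S\cup S^{-1}\cup\{1\}$, listed with repetitions. Let $\pi$ be a unitary representation without nonzero invariant vectors, and let $P_i$ be the orthogonal projection onto the $U_i$-invariant vectors. Then
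$$\|P_1\cdots P_k\|^4\leq15\,dkN\,r^{-1/(2d)}.$$
\end{theo}

\begin{proof}
We may assume that $\pi$ is irreducible and nontrivial.

\medskip
\noindent\emph{Case 1: the group $\bH(\F_r)$.} The representation $\pi$ is a tensor product of irreducible representations of the groups $\bG_j(\F_{q_j})$. Discard the factors on which it is trivial. This preserves the hypotheses and can only decrease $N$. By (F3), we then have
$$\dim\pi\geq(r/3)^n\geq(r/3)^{N/d}.$$
By Lemmas \ref{lemline} and \ref{lemgen} and by (F4), Proposition \ref{propnorm} applies with $\bL=\overline\bH$ and $\Gamma=\bH(\F_r)$. Since $d\geq3$, it gives
$$\|P_1\cdots P_k\|^4\leq3dkN\,(3/r)^{1/d}\leq5dkN\,r^{-1/d}.$$

\medskip
\noindent\emph{Case 2: the group $\bH(\Z_p)$.} Let $K_j$ be the kernel of reduction modulo $p^j$. Let $j$ be the smallest integer such that $\pi$ is trivial on $K_j$. If $j=1$, we are in Case 1. So let $j\geq2$. We will compare $\pi$ with a representation of a finite semidirect product which does not depend on $j$.

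Let $v_i$ be a topological generator of $U_i$. Let $x_i\in\h(\F_p)$ be the vector attached to its reduction by Lemma \ref{lemline}. Write $\Ad v_i=1+Y$. Then $Y^d\equiv0\pmod p$, and so $Y^p\equiv0\pmod{p^2}$. For $0<l<p$ we have $\binom pl\equiv(-1)^{l-1}p/l\pmod{p^2}$. It follows that $\Ad v_i^p\equiv1+p\ad x_i\pmod{p^2}$, and therefore
$$\Ad v_i^{p^{j-1}}\equiv1+p^{j-1}\ad x_i\pmod{p^j}.$$
In other words, $v_i^{p^{j-1}}$ corresponds to $x_i$ under the isomorphism $K_{j-1}/K_j\simeq\h(\F_p)$.

By Clifford's theorem, the characters of $K_{j-1}/K_j$ occurring in $\pi$ form a single $\bH(\F_p)$-orbit $\Omega$. They are nontrivial. Write $\xi=\sum_{\chi\in\Omega}\xi_\chi$ for the corresponding decomposition of a vector, and define $|\xi|\in\ell^2(\Omega)$ by $|\xi|(\chi)=\|\xi_\chi\|$.

The group $\bH(\F_p)\ltimes\h(\F_p)$ acts on $\ell^2(\Omega)$. The first factor permutes $\Omega$, and $y\in\h(\F_p)$ acts by multiplication by $\chi(y)$. This representation is irreducible. Let $P_i'$ and $P_i''$ be the projections of $\ell^2(\Omega)$ onto the vectors invariant under $U_i\bmod p$ and under $\F_px_i$, respectively. Both have nonnegative matrix entries. We claim that, pointwise on $\Omega$,
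\begin{equation}\label{eqdom}
|P_i\xi|\leq P_i'P_i''\,|\xi|.
\end{equation}

Indeed, let $Q_i$ be the projection onto the vectors invariant under $v_i^p$. Then
$$P_i=\frac1p\sum_{s=0}^{p-1}\pi(v_i)^s\,Q_i.$$
As $v_i^p\in K_1$ acts trivially on $\Omega$, the projection $Q_i$ preserves every $\chi$-component. It vanishes on that component unless $\chi(x_i)=1$, because $v_i^{p^{j-1}}$ is a power of $v_i^p$ and acts there by $\chi(x_i)$. So $|Q_i\xi|\leq P_i''|\xi|$, and (\ref{eqdom}) follows from the triangle inequality. Iterating it, we get
$$\|P_1\cdots P_k\|\leq\|P_1'P_1''\cdots P_k'P_k''\|.$$

The orbit $\Omega$ is a product of orbits, one for each $\F_p$-simple factor of $\bH$. Discard the factors for which this orbit is the trivial character. By (F2), the remaining orbits are not single points. So (F3) gives $|\Omega|\geq(p/3)^{N/d}$, where $N$ is now the dimension of the remaining group.

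Let $\bL=\overline\bH\ltimes\h\subset\mathbf{GL}_{N+1}$, which has dimension $2N$. It is generated by $2k$ one-parameter subgroups, namely the $\bU_i$ and the translations along the $x_i$. Indeed, the former generate $\overline\bH$ by Lemma \ref{lemgen}, and each $x_i$ generates the $\overline\bH$-module $\h$. Proposition \ref{propnorm}, with $\Gamma=\bH(\F_p)\ltimes\h(\F_p)$, now gives
$$\|P_1\cdots P_k\|^4\leq12\,dkN\,(3/p)^{1/(2d)}\leq15\,dkN\,p^{-1/(2d)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thK}]
By Theorem \ref{thpower} and the assumption on $r$, we have $\|P_1\cdots P_k\|\leq1/2$. Let $\xi$ be a unit vector moved by at most $\delta$ by every element of $S\cup U$. Every element of $U_i$ moves it by at most $(4d+1)\delta$. So $\|P_i\xi-\xi\|\leq5d\delta$, and
$$\frac12\leq\|P_1\cdots P_k\,\xi-\xi\|\leq\sum_{i=1}^k\|P_i\xi-\xi\|\leq5dk\,\delta.\qedhere$$
\end{proof}

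\section{Application to linear groups with transcendental entries}\label{secappl}

\subsection{Statement of the result and commentaries}

Let $R$ be a finitely generated subring of $\C$. Let $\bG\subset\mathbf{GL}_e$ be a simply connected semisimple group scheme over $R$, whose fibres are absolutely almost simple of dimension $d$.

\begin{theo}\label{thA}
Let $\Gamma\subset\bG(R)$ be generated by a finite set $S$. Assume that $\Gamma\cap GL_e(\overline\Q)$ is not virtually solvable. Then there exist $\varepsilon,C>0$ with the following property.

Let $q=p^n$ with $p\geq Cn^{2d}$, and let $B$ be $\F_q$ or $\cO_q$. Let $\varphi:R\to B$ be a ring homomorphism such that the induced map $\Gamma\to\bG(\F_q)$ is onto. Then
$$\kappa\big(\bG(B),\varphi(S)\big)\geq\varepsilon.$$
\end{theo}

Surjectivity is the subject of the strong approximation theorem of Weisfeiler \cite{Weis}. When $R\subset\overline\Q$, the degree $n$ is bounded, and the conclusion is due to Salehi Golsefidy and Varj\'u \cite{SGV,SG}. When $R$ has transcendental elements, it has residue fields of arbitrarily large degree. We make no assumption on its transcendence degree.

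\begin{remarque}
Bending \cite{JM} provides natural examples. Start from a cocompact lattice of $SO(e-1,1)$ with algebraic entries, and bend it inside $SL_e(\mathbb R)$ along disjoint totally geodesic hypersurfaces, with arbitrary parameters. The fundamental group of one complementary piece is left unchanged. It is not virtually solvable, so it satisfies our hypothesis. It is not Zariski dense in $SL_e$, and it contains no unipotent element other than the identity.
\end{remarque}

\subsection{Proofs}

We use the following theorem. The case $j=1$ is in \cite{SGV}, and the general case in \cite{SG}.

\begin{theo}\label{thSG}
Let $\Lambda\subset GL_m(\Z[1/q_0])$ be generated by a finite symmetric set, and suppose that the identity component of its Zariski closure is perfect. Then the Cayley graphs of $\Lambda\bmod p^j$, for $p\nmid q_0$ prime and $j\geq1$, form a family of expanders.
\end{theo}

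\begin{lemme}\label{lemanchor}
Let $\Gamma_0\subset GL_e(\overline\Q)$ be a group which is not virtually solvable. There exist a finite symmetric set $S_1\subset\Gamma_0$ and constants $\kappa_1,p_1>0$ with the following property.

Let $R_1$ be the ring generated by the entries of $S_1$. Let $\varphi:R_1\to B$ be a homomorphism, where $B$ is $\F_q$ or $\cO_q$, and $p>p_1$. Let $L$ be the closed subgroup of $GL_e(B)$ generated by $\varphi(S_1)$. Then $\kappa(L,\varphi(S_1))\geq\kappa_1$, and $L$ contains an element whose image in $GL_e(\F_q)$ has order $p$.
\end{lemme}

\begin{proof}
By the Tits alternative \cite{Tits}, we may assume that $\Gamma_0$ is free of rank two. It then lies in $GL_e(K)$ for a number field $K$. Using a basis of the ring of integers $O_K$, view it in $GL_m(\Q)$, with $m=e[K:\Q]$. Passing to a subgroup of finite index, we may assume that its Zariski closure is connected.

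The last term $\mathbf P$ of the derived series of this closure is connected, perfect and nontrivial. The corresponding derived subgroup $\Gamma'$ is Zariski dense in $\mathbf P$. Choose a finitely generated subgroup $\Lambda\subset\Gamma'$ whose Zariski closure has maximal dimension, and let $\mathbf P'$ be the identity component of this closure. By maximality, $\Gamma'$ normalizes $\mathbf P'$, and its image in $(\mathbf P/\mathbf P')(\Q)$ is a torsion group. A torsion linear group over $\Q$ is finite, so $\mathbf P'=\mathbf P$. Let $S_1$ be a finite symmetric generating set of $\Lambda$.

Choose $q_0$ such that $R_1\subset O_K[1/q_0]$. If $p\nmid q_0$, then $\varphi$ extends to a homomorphism from $O_K[1/q_0]$ to $\overline\F_p$ or $\overline\Z_p$. So every congruence quotient of $L$ is a quotient of $\Lambda\bmod p^j$ for some $j$. Theorem \ref{thSG} gives $\kappa_1$.

Finally, Jordan's theorem holds for the subgroups of $GL_e(\F_q)$ of order prime to $p$. So there is an integer $J\geq1$, depending only on $e$, such that $J$-th powers commute in any such subgroup. The group $\Lambda$ is free and nonabelian, so we can fix $y,z\in\Lambda$ with $[y^J,z^J]\neq1$. A nonzero entry of $[y^J,z^J]-1$ is a nonzero algebraic number. Its image in $\F_q$ is nonzero when $p$ is large. The image of $L$ in $GL_e(\F_q)$ then has order divisible by $p$, and we conclude by Cauchy's theorem.
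\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Apply Lemma \ref{lemanchor} to $\Gamma_0=\Gamma\cap GL_e(\overline\Q)$. Let $\lambda$ bound the lengths of the elements of $S_1$ as words in $S\cup S^{-1}$. Put $k=(2|S|+1)^{2d}$, and choose
$$C>\max\big(p_1,(240\,d^2k)^{2d}\big).$$

Let $\bH$ be the restriction of scalars of $\bG_B$ to $\F_p$ or to $\Z_p$, according to the case. It has relative dimension $N=dn$, so that $p\geq(240\,dkN)^{2d}$. Let $U\subset L$ be the closed subgroup generated by the element given by Lemma \ref{lemanchor}. Its reduction is a line. This line is full, because $\bH$ has only one $\F_p$-simple factor.

Let $\xi$ be a unit vector in a representation of $\bG(B)$ without nonzero invariant vectors, moved by at most $\delta$ by $\varphi(S)$. It is moved by at most $\lambda\delta$ by $\varphi(S_1)$. So its distance to the space of $L$-invariant vectors is at most $\lambda\delta/\kappa_1$, and it is moved by at most $2\lambda\delta/\kappa_1$ by $U$. Theorem \ref{thK} gives
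$$\max(1,2\lambda/\kappa_1)\,\delta\geq\frac1{10dk}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thSL}]
Let $R$ be the coordinate ring of $\mathbf{SL}_e^t$ over $\Z$. It is a finitely generated domain of characteristic zero, so it embeds in $\C$. Let $\Gamma\subset SL_e(R)$ be generated by $a$, $b$ and the $t$ universal matrices. Every tuple $(g_1,\dots,g_t)\in SL_e(B)^t$ is the image of the universal tuple under a homomorphism $R\to B$. Apply Theorem \ref{thA} with $d=e^2-1$.
\end{proof}

\section{Open problems and questions}

\begin{itemize}
\item Does Theorem \ref{thK} hold with a lower bound on $r$ which is independent of $N$? Proposition \ref{propdim} and Lemma \ref{lemgen} have no such restriction. The only loss is in Lemma \ref{lembez}, and Example 2 shows that removing it would require more of the group structure.

\item Does Theorem \ref{thA} hold for $B=\F_q$ when $\Gamma\cap GL_e(\overline\Q)$ is trivial? For $n=1$ and a generic pair of matrices, this is the uniform expansion conjecture for all primes.
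\end{itemize}

\end{document}
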